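\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}

\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp obstructions for quasi-Einstein metrics]{A short proof of the sharp obstructions for quasi-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

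\begin{abstract}
Case showed that a simply connected generic smooth conformal measure space has a positive quasi-Einstein scale exactly when a suitable tractor is annihilated by the tractor curvature and by the weighted Weyl tractor. We give a short proof of this theorem. The only differential identity for the curvature that it needs is the Bianchi identity of a connection, and one of the two genericity hypotheses turns out to be superfluous. We also recover the tractor and tensor obstructions for weakly generic spaces.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A Riemannian metric $g$ and a positive function $v$ on a manifold $M^n$ satisfy the quasi-Einstein equation with parameter $m$ if
\begin{equation}
\label{eqn:intro}
\Ric - mv^{-1}\nabla^2 v = \lambda g
\end{equation}
for a constant $\lambda$. Static metrics and the bases of Einstein warped products are examples. Given an arbitrary pair $(g,v)$, one can ask for a positive function $u$, called a quasi-Einstein scale, such that $(u^{-2}g,u^{-1}v)$ solves~\eqref{eqn:intro}. The problem is overdetermined, and one would like curvature conditions which are both necessary and sufficient for its solvability.

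For $m=0$ this is the search for an Einstein metric in a conformal class. Under nondegeneracy assumptions on the Weyl tensor, such conditions were found by Kozameh, Newman and Tod~\cite{KNT} in dimension four, and by Listing~\cite{Listing} and Gover and Nurowski~\cite{GN} in higher dimensions. Recent work on this case includes~\cite{GHV,KS,Moy}.

Case~\cite{Case} treated general $m$, using a connection on the tractor bundle whose parallel sections in a subbundle $\mT^W$ correspond to quasi-Einstein scales~\cite{CaseT}. He constructed a weighted Weyl tractor $W$ from the curvature $\mR$ of this connection. His main theorem~\cite[Theorem~4.4]{Case} says that a simply connected generic space has a positive quasi-Einstein scale if and only if $\mR$ and $W$ annihilate a section $I$ of $\mT^W$ with positive top component.

The proof in~\cite{Case}, like its model in~\cite[Section~2.4]{GN}, has two stages. First, a one-form built from $I$ is shown to be closed. This uses four identities for the traces and divergences of the weighted Weyl and Cotton tensors, and the invertibility of the weighted Weyl tensor on two-forms. Second, in the scale which the one-form defines, a formula involving the weighted Bach tensor and a second genericity hypothesis are used to control $\nabla I$. A further lemma from~\cite{CaseT} removes the last component of $\nabla I$.

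The purpose of this article is to replace both stages by a single step. Modulo $I$ and the canonical null tractor $X$, the derivative $\nabla I$ is an endomorphism $S$ of $TM$, which we do not require to be symmetric. Differentiating $\mR(I)=0$ expresses $(\nabla\mR)(I)$ algebraically in terms of $S$. The cyclic sum of this expression vanishes by the Bianchi identity, and its trace vanishes because $W(I)=0$. The second genericity hypothesis then says precisely that $S=0$. Once this is known, the equation $\mR(I)=0$ itself shows that a multiple of $I$ is parallel. We need neither the four identities, nor the Bach tensor, nor the auxiliary lemma, and the invertibility on two-forms can be dropped from the theorem.

Several ingredients are due to others. The definitions and the correspondence with parallel tractors are Case's; we include a proof of the correspondence so that no result of~\cite{Case,CaseT} is assumed. For $m=0$, the two algebraic equations satisfied by $S$ are derived by tensor calculations in~\cite[Section~2.4]{GN}, following~\cite{KNT}, after closedness has been established. The device of writing $\nabla I=\alpha\otimes I+\beta\otimes X$ and differentiating to get $d\alpha=0$ comes from the treatment of weakly generic spaces in~\cite[Theorem~3.4]{GN}, \cite[Theorem~3.1]{Gover} and~\cite[Theorem~4.6]{Case}. In dimension four, the unweighted form of $\mR(I)=0$ is studied without assuming closedness in~\cite{GoverNagy,Moy}. Our contribution is to obtain the equations for the whole of $S$ directly from the tractor connection, and to observe that they make the other steps unnecessary.

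Section~\ref{sec:bg} fixes notation and proves the correspondence with parallel tractors. Section~\ref{sec:curv} recalls $W$ and proves the one lemma that we need about $\mR(I)=0$. Section~\ref{sec:result} contains the main result, Theorem~\ref{thm:main}, and its counterpart for weakly generic spaces. Section~\ref{sec:tensor} derives Case's tensorial obstruction. Statement numbers for~\cite{Case} refer to the arXiv version.

\section{Background}
\label{sec:bg}

Throughout, $(M^n,g)$ is a connected Riemannian manifold with $n\geq2$, and $\{e_i\}$ is a local orthonormal frame. We use $g$ to identify vectors with one-forms and bilinear forms with endomorphisms. As in~\cite{Case}, the curvature of a connection is $-\nabla_x\nabla_y+\nabla_y\nabla_x+\nabla_{[x,y]}$.

\subsection{Tractor bundles}

The metric $g$ splits the standard tractor bundle~\cite{BEG} as $\mT=\bR\oplus TM\oplus\bR$. We always work in this splitting, and write a tractor and its squared length as
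\[ I=\sigma Y+Z(\omega)+\rho X, \qquad \lp I,I\rp=2\sigma\rho+\lv\omega\rv^2 . \]
Thus $\sigma=\lp X,I\rp$. Any symmetric two-tensor $P$ defines a metric connection on $\mT$ by
\begin{equation}
\label{eqn:connection}
\begin{gathered}
\nabla_xY=Z(Px), \qquad \nabla_xX=Z(x), \\
\nabla_x\bigl(Z(\omega)\bigr)=Z(\nabla_x\omega)-g(x,\omega)Y-P(x,\omega)X .
\end{gathered}
\end{equation}
Applying these rules twice gives its curvature,
\begin{equation}
\label{eqn:curvature}
\mR(x,y)I=Z\bigl(A(x,y)\omega-\sigma\,dP(x,y)\bigr)+g\bigl(dP(x,y),\omega\bigr)X .
\end{equation}
Here $dP(x,y)=(\nabla_xP)y-(\nabla_yP)x$, and $A=\Rm-P\wedge g$ is the algebraic curvature tensor
\[ A(x,y)\omega=\Rm(x,y)\omega-P(x,\omega)y-g(x,\omega)Py+P(y,\omega)x+g(y,\omega)Px . \]
In particular $\mR(X)=0$. We form $\nabla\mR$ by coupling to the Levi-Civita connection. Like the curvature of any connection, $\mR$ satisfies the Bianchi identity
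\begin{equation}
\label{eqn:bianchi}
(\nabla_x\mR)(y,z)+(\nabla_y\mR)(z,x)+(\nabla_z\mR)(x,y)=0 .
\end{equation}

\subsection{Quasi-Einstein metrics}

Fix $m,\mu\in\bR$, put $N=m+n$, and assume that $N\notin\{1,2\}$. A positive function $v$ defines a \emph{smooth metric measure space (SMMS)} $(M^n,g,v^m\dvol)$ with \emph{characteristic constant} $\mu$. A \emph{smooth conformal measure space} is a class of these under the changes
\[ (g,v)\mapsto(\hat g,\hat v)=(u^{-2}g,u^{-1}v), \qquad u>0 . \]
We work with an arbitrary representative of the class, and a hat marks quantities computed from $(\hat g,\hat v)$. Set
\[ \Ric_\phi^m=\Ric-mv^{-1}\nabla^2v, \qquad r=v^{-2}\bigl(\mu-v\Delta v-(m-1)\lv\nabla v\rv^2\bigr) . \]

\begin{defn}
\label{defn:qe}
The SMMS is \emph{quasi-Einstein} with characteristic constant $\mu$ if $\Ric_\phi^m=\lambda g$ and $r=\lambda$ for some constant $\lambda$. A positive function $u$ is a \emph{quasi-Einstein scale} if $(\hat g,\hat v)$ has this property.
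\end{defn}

There is a unique pair $(P,p)$, consisting of a symmetric two-tensor and a function, such that
\begin{equation}
\label{eqn:Pp}
\begin{split}
\Ric_\phi^m&=(N-2)P+(\tr P+mp)g, \\
r&=(N-2)p+(\tr P+mp) .
\end{split}
\end{equation}
Indeed, these equations force $2(N-1)(\tr P+mp)=\tr\Ric_\phi^m+mr$, and can then be solved for $P$ and $p$. From now on $\nabla$, $\mR$ and $A$ are defined using this $P$, and we put
\[ \tilde J=vY+Z(\nabla v)+vpX, \qquad \mT^W=\tilde J^\perp . \]

\begin{lem}
\label{lem:change}
For a positive function $u$, let
\[ H=u^{-1}\nabla^2u-\tfrac12u^{-2}\lv\nabla u\rv^2g, \qquad h=(uv)^{-1}g(\nabla u,\nabla v)-\tfrac12u^{-2}\lv\nabla u\rv^2 . \]
Then $\hat P=P+H$ and $u^{-2}\hat p=p+h$.
\end{lem}

\begin{proof}
The classical formulas for a conformal change~\cite[Theorem~1.159]{Besse} are
\begin{align*}
\widehat{\Ric}&=\Ric+(n-2)H+(\tr H)g, \\
\hat\nabla^2f&=\nabla^2f+u^{-1}\bigl(du\otimes df+df\otimes du-g(\nabla u,\nabla f)g\bigr) .
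\end{align*}
For $\hat v=v/u$ we therefore have
\[ \hat v^{-1}\hat\nabla^2\hat v=v^{-1}\nabla^2v-H-hg, \qquad \lv\hat\nabla\hat v\rv_{\hat g}^2=\lv\nabla v\rv^2-2v^2h . \]
Substitution gives
\begin{equation}
\label{eqn:change}
\begin{split}
\widehat{\Ric_\phi^m}&=\Ric_\phi^m+(N-2)H+(\tr H+mh)g, \\
u^{-2}\hat r&=r+(N-2)h+(\tr H+mh) .
\end{split}
\end{equation}
The lemma follows from the uniqueness in~\eqref{eqn:Pp}.
\end{proof}

\begin{remark}
\label{rk:compare}
These are the objects of~\cite{Case}. The sum $\tr\Ric_\phi^m+mr$ is written there as $R_\phi^m+m\mu v^{-2}$, so $P$, $\nabla$, $\mR$ and $A$ are Case's $P^W$, $\nabla^W$, $\mR^W$ and $A^W$. By Lemma~\ref{lem:change}, the components of $\tilde J$ obey the tractor transformation law. It agrees with the tractor $\tilde J$ of~\cite[Definition~2.12]{Case} because, for the representative with $v=1$ and scalar curvature $R$, both equal
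\[ Y+\frac{(m+2n-2)\mu-R}{2(N-1)(N-2)}X . \]
Given $\Ric_\phi^m=\lambda g$, Case's normalization $R_\phi^m+m\mu v^{-2}=N\lambda$ is equivalent to $r=\lambda$ when $m\neq0$. When $m=0$ we retain $r=\lambda$, as does the system in~\cite[Proposition~2.9]{Case}. The value $N=0$ is excluded in~\cite{Case}, but we need to exclude it only in Section~\ref{sec:tensor}.
\end{remark}

The following correspondence is due to Case~\cite{CaseT}.

\begin{prop}
\label{prop:parallel}
A positive function $u$ is a quasi-Einstein scale if and only if $u=\lp X,I\rp$ for a parallel section $I$ of $\mT^W$.
\end{prop}

\begin{proof}
By~\eqref{eqn:Pp}, $u$ is a quasi-Einstein scale exactly when $\hat P=\ell\hat g$ and $\hat p=\ell$ for a constant $\ell$, in which case $\lambda=2(N-1)\ell$.

The tractors $I$ with $\lp X,I\rp=u$ for which $\nabla I$ has no $Y$-component are those of the form $I=uY+Z(\nabla u)+\rho X$. Parametrize them by the function $\ell=-\frac12\lp I,I\rp$, so that $\rho=-u^{-1}(\ell+\frac12\lv\nabla u\rv^2)$. By~\eqref{eqn:connection} and Lemma~\ref{lem:change}, the $Z$-component of $\nabla I$ is
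\[ \nabla^2u+uP+\rho g=u(\hat P-\ell\hat g), \]
while
\[ \lp I,\tilde J\rp=uvp+g(\nabla u,\nabla v)+\rho v=u^{-1}v(\hat p-\ell) . \]
If the $Z$-component vanishes, then $\nabla I=\beta\otimes X$ with $u\beta=\lp\nabla I,I\rp=-d\ell$. Thus $I$ is a parallel section of $\mT^W$ exactly when $\hat P=\ell\hat g$, $\hat p=\ell$ and $d\ell=0$.
\end{proof}

\section{Tractors Annihilated by the Curvature}
\label{sec:curv}

In the splitting determined by $g$, the \emph{weighted Weyl tractor} $W$ of~\cite[Definition~3.1]{Case} has two nonzero slots, namely $(N-4)\mR$ and $-\mB$, where $\mB=\delta_\phi\mR-mv^{-2}\nabla\tilde J\wedge\tilde J$ and $\delta_\phi$ is the divergence for the measure $v^m\dvol$. Explicitly,
\begin{equation}
\label{eqn:B}
\begin{split}
\mB(y)I={}&\sum_i(\nabla_{e_i}\mR)(e_i,y)I+mv^{-1}\mR(\nabla v,y)I \\
&-mv^{-2}\bigl(\lp\nabla_y\tilde J,I\rp\tilde J-\lp\tilde J,I\rp\nabla_y\tilde J\bigr) .
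\end{split}
\end{equation}
As in~\cite{Case}, the equation $W(I)=0$ means that $(N-4)\mR(I)=0$ and $\mB(I)=0$. Case also proves that $W$ is conformally invariant and has the symmetries of a curvature tensor. We use neither fact.

Let $I$ be a section of $\mT$ with $\lp X,I\rp>0$. Then $\mT=\bR I\oplus Z(TM)\oplus\bR X$, so there are unique one-forms $\alpha,\beta$ and a unique endomorphism $S$ of $TM$ such that
\begin{equation}
\label{eqn:S}
\nabla_xI=\alpha(x)I+Z(Sx)+\beta(x)X .
\end{equation}
We write $\equiv$ for equality modulo multiples of $X$.

\begin{lem}
\label{lem:key}
Suppose that $\lp X,I\rp>0$ and $\mR(I)=0$.
\begin{enumerate}
\item For all vectors $x,y,z$,
\begin{equation}
\label{eqn:key}
(\nabla_x\mR)(y,z)I\equiv-Z\bigl(A(y,z)Sx\bigr) .
\end{equation}
\item If $S=0$ and $M$ is simply connected, then $e^{-f}I$ is parallel for some function $f$.
\end{enumerate}
\end{lem}

\begin{proof}
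Differentiating $\mR(I)=0$ gives $(\nabla_x\mR)(y,z)I=-\mR(y,z)\nabla_xI$. Since $\mR$ annihilates $I$ and $X$, the right side is $-\mR(y,z)Z(Sx)$. Now~\eqref{eqn:key} follows from~\eqref{eqn:curvature}.

If $S=0$, then $\nabla I=\alpha\otimes I+\beta\otimes X$. Differentiate this, skew-symmetrize, and use $\nabla X=Z$ to get
\[ 0=-\mR(x,y)I\equiv d\alpha(x,y)I+Z\bigl(\beta(y)x-\beta(x)y\bigr) . \]
The two terms vanish separately. Hence $d\alpha=0$, and taking $x,y$ linearly independent shows that $\beta=0$. Writing $\alpha=df$, we obtain $\nabla(e^{-f}I)=0$.
\end{proof}

\section{Tractor Obstructions}
\label{sec:result}

We first recall the genericity conditions of~\cite{Case}. Each is imposed at every point.

\begin{defn}
\label{defn:generic}
An SMMS with characteristic constant $\mu$ is \emph{generic} if it satisfies the following two conditions.
\begin{enumerate}
\item[(G1)] $A$ is injective as an endomorphism of $\Lambda^2T^\ast M$.
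\item[(G2)] If an endomorphism $T$ of $TM$ satisfies
\begin{align}
\label{eqn:cyclic} A(y,z)Tx+A(z,x)Ty+A(x,y)Tz&=0, \\
\label{eqn:trace} \textstyle\sum_iA(e_i,y)Te_i&=0
\end{align}
for all $x,y,z$, then $T=0$.
\end{enumerate}
It is \emph{weakly generic} if $A(\cdot,\cdot)\omega=0$ implies $\omega=0$.
\end{defn}

In~\cite[Definition~4.1]{Case}, condition (G2) is phrased as the injectivity of the map $T\mapsto\bigl(\lp A,T\rp,\sum_iA(e_i)\wedge T(e_i)\bigr)$. Its two components are the left sides of~\eqref{eqn:trace} and~\eqref{eqn:cyclic}, up to transposing $T$. The transposition is immaterial, since the pair symmetry of $A$ makes the solution set of~\eqref{eqn:trace} invariant under it.

The next theorem contains~\cite[Theorem~4.4]{Case}, which assumes both (G1) and (G2).

\begin{thm}
\label{thm:main}
Suppose that $(M^n,g,v^m\dvol)$ is a simply connected SMMS with characteristic constant $\mu$ which satisfies \textup{(G2)}. It has a positive quasi-Einstein scale if and only if some section $I$ of $\mT^W$ satisfies
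\[ \lp X,I\rp>0, \qquad \mR(I)=0, \qquad W(I)=0 . \]
\end{thm}

\begin{proof}
Given a positive quasi-Einstein scale, let $I$ be the parallel section of $\mT^W$ from Proposition~\ref{prop:parallel}. Then $\mR(I)=0$ and $\lp\tilde J,I\rp=0$. Differentiating gives $(\nabla\mR)(I)=0$ and $\lp\nabla\tilde J,I\rp=0$. Every term of~\eqref{eqn:B} therefore vanishes, and $W(I)=0$.

Conversely, let $I$ be as in the statement and define $S$ by~\eqref{eqn:S}. The cyclic sum of~\eqref{eqn:key}, together with the Bianchi identity~\eqref{eqn:bianchi}, shows that $S$ satisfies~\eqref{eqn:cyclic}. Next, insert~\eqref{eqn:key}, $\mR(I)=0$ and $\lp\tilde J,I\rp=0$ into~\eqref{eqn:B}. This gives
\[ 0=\mB(y)I\equiv-Z\Bigl(\sum_iA(e_i,y)Se_i\Bigr)-mv^{-2}\lp\nabla_y\tilde J,I\rp\tilde J . \]
The $Y$-component of $\tilde J$ is $v\neq0$, so the last term must vanish, and $S$ satisfies~\eqref{eqn:trace}. By (G2), $S=0$. By Lemma~\ref{lem:key}, some $e^{-f}I$ is parallel. It is still a section of $\mT^W$, so $e^{-f}\lp X,I\rp$ is a positive quasi-Einstein scale by Proposition~\ref{prop:parallel}.
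\end{proof}

\begin{remark}
For algebraic curvature tensors, (G2) does not imply (G1). Take $n=4$ and $A(e_i,e_j)\omega=a_{ij}(\omega_ie_j-\omega_je_i)$, where $(a_{ij})$ is symmetric with zero diagonal, $a_{12}=0$, $a_{13}=2$, and all other entries equal to $1$. Then $A$ annihilates $e_1\wedge e_2$. Since $\det(a_{ij})=1$, equation~\eqref{eqn:trace} forces all entries $T_{ij}=g(e_i,Te_j)$ other than $T_{12}$ and $T_{21}$ to vanish. Equation~\eqref{eqn:cyclic} then gives $a_{2i}T_{21}=a_{1i}T_{12}$ for $i=3,4$, so $T=0$.
\end{remark}

\begin{remark}
When $m=0$, the tensor $A$ is the Weyl tensor, so $T=\id$ solves~\eqref{eqn:cyclic} and~\eqref{eqn:trace}, and (G2) never holds. The appropriate hypothesis is then (G2) for trace-free $T$, and one should allow any section $I$ of $\mT$ with $\lp X,I\rp>0$. The same proof gives $S=k\id$ for a function $k$. Lemma~\ref{lem:key} applied to $I-kX$ yields a parallel tractor, and hence an Einstein scale. This is a tractor form of~\cite[Theorem~2.2]{GN}.
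\end{remark}

Using all of $\nabla\mR$ in place of its trace gives~\cite[Theorem~4.6]{Case}.

\begin{thm}
\label{thm:weak}
Suppose that $(M^n,g,v^m\dvol)$ is a simply connected weakly generic SMMS with characteristic constant $\mu$. It has a positive quasi-Einstein scale if and only if some nowhere vanishing section $I$ of $\mT^W$ satisfies $\mR(I)=0$ and $(\nabla\mR)(I)=0$.
\end{thm}

\begin{proof}
Necessity was shown in the proof of Theorem~\ref{thm:main}. For sufficiency, we first note that at any point
\begin{equation}
\label{eqn:pointwise}
I\in\mT^W,\quad\mR(I)=0,\quad\lp X,I\rp=0\quad\Longrightarrow\quad I=0 .
\end{equation}
Indeed, \eqref{eqn:curvature} and weak genericity give $\omega=0$, and then $\rho v=\lp I,\tilde J\rp=0$. After changing the sign of $I$, we may therefore assume that $\lp X,I\rp>0$. Now~\eqref{eqn:key} gives $A(\cdot,\cdot)Sx=0$ for all $x$, so $S=0$. Lemma~\ref{lem:key} and Proposition~\ref{prop:parallel} finish the proof.
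\end{proof}

The unknown tractor can be eliminated, as in~\cite[Corollary~4.8]{Case}.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:weak}, let $\Phi$ be the bundle map on $\mT^W$ given by $\Phi(I)=\bigl(\mR(I),(\nabla\mR)(I)\bigr)$. A positive quasi-Einstein scale exists if and only if $\Lambda^{n+1}\Phi=0$.
\end{cor}

\begin{proof}
Since $\mT^W$ has rank $n+1$, the condition says that $\Phi$ has nonzero kernel at every point. This is necessary by Theorem~\ref{thm:weak}. If it holds, then~\eqref{eqn:pointwise} shows that $\lp X,\cdot\rp$ maps each kernel isomorphically onto $\bR$. Thus $\Phi$ has constant rank, and $\ker\Phi$ is a smooth line bundle with a section satisfying $\lp X,I\rp=1$. Apply Theorem~\ref{thm:weak} to this section.
\end{proof}

\section{Sharp Tensorial Obstructions}
\label{sec:tensor}

For completeness we also derive~\cite[Theorem~5.1]{Case}, following the method of~\cite{Case,GN}. On a weakly generic SMMS, regard $A$ as the injective bundle map $\omega\mapsto A(\cdot,\cdot)\omega$, with adjoint $A^\ast$, and put $K=(A^\ast A)^{-1}A^\ast dP$. Any solution of $A(\cdot,\cdot)\omega=dP$ equals $K$. For $N\neq0$, define
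\[ G=\Ric_\phi^m-\frac{\tr\Ric_\phi^m+mr}{N}g+(N-2)\Bigl(\nabla K+K\otimes K-\frac{\delta_\phi K+\lv K\rv^2}{N}g\Bigr), \]
where $\delta_\phi K=\tr\nabla K+mv^{-1}g(\nabla v,K)$.

\begin{thm}
Suppose that $(M^n,g,v^m\dvol)$ is a simply connected weakly generic SMMS with characteristic constant $\mu$, and that $m\neq0$ and $N\neq0$. It has a positive quasi-Einstein scale if and only if $G=0$.
\end{thm}

\begin{proof}
Whenever $K=\nabla\log u$, equation~\eqref{eqn:change} gives
\begin{equation}
\label{eqn:Ghat}
G=\widehat{\Ric_\phi^m}-\frac1N\bigl(\tr_{\hat g}\widehat{\Ric_\phi^m}+m\hat r\bigr)\hat g .
\end{equation}
If $u$ is a positive quasi-Einstein scale, then $\mR$ annihilates its parallel tractor, so $A(\cdot,\cdot)\nabla u=u\,dP$ by~\eqref{eqn:curvature}. Hence $K=\nabla\log u$, and $G=0$ by~\eqref{eqn:Ghat}.

Conversely, if $G=0$, then $\nabla K$ is symmetric, so $K=\nabla\log u$ for some $u>0$. Equation~\eqref{eqn:Ghat} and its trace give $\widehat{\Ric_\phi^m}=\lambda\hat g$ and $m\hat r=m\lambda$ for a function $\lambda$. To see that $\lambda$ is constant, we use the weighted contracted Bianchi identity
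\[ \delta_\phi\Ric_\phi^m=\tfrac12d\bigl(\tr\Ric_\phi^m+mr\bigr)+mr\,d\log v, \]
where $\delta_\phi=\delta+mv^{-1}\imath_{\nabla v}$. It holds on any SMMS: since $\delta\Ric=\frac12dR$ and $\delta\nabla^2v=d\Delta v+\Ric(\nabla v)$, both sides equal
\[ \tfrac12dR-mv^{-1}d\Delta v-m(m-1)v^{-2}\nabla^2v(\nabla v,\cdot) . \]
For $(\hat g,\hat v)$ the identity reads $d\lambda=\frac N2d\lambda$. Thus $\lambda$ is constant, and $u$ is a quasi-Einstein scale.
\end{proof}

When $m=0$, the tensor $G$ does not involve $v$ or $\mu$. The same argument, with the condition $r=\lambda$ omitted and $\mT$ in place of $\mT^W$, shows that $G=0$ if and only if $g$ is conformally Einstein. This is the tensorial obstruction of Gover and Nurowski~\cite{GN}.

\end{document}
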